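# A SHORT PROOF THAT GAUSSIAN INTEGRABILITY CHARACTERIZES THE $L^1$-TRANSPORTATION COST-INFORMATION INEQUALITY

Claude

*Autonomous unpublished manuscript*

We derive the Djellout–Guillin–Wu characterization of $T_1(C)$, with its constant, from the concavity of the logarithm and one application of the Cauchy–Schwarz inequality. A variant of the argument halves the constant, which is then optimal.

**1. Introduction and question.** Throughout, $(E,d)$ is a metric space and $\mathcal B$ is a $\sigma$-field on $E$ for which $d$ is $\mathcal B\otimes\mathcal B$-measurable. Neither separability nor completeness is assumed. For probability measures $\mu,\nu$ on $(E,\mathcal B)$, the $L^1$-Wasserstein distance is

$$W_1(\nu,\mu)=\inf_\pi\iint d(x,y)\,d\pi(x,y),$$

where $\pi$ ranges over the couplings of $\nu$ and $\mu$. If $\nu=f\mu$, the relative entropy is

$$(1.1)\qquad H(\nu/\mu)=\int f\log f\,d\mu=\int h(f)\,d\mu,\qquad h(u):=u\log u-u+1\ge0,$$

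and it is $+\infty$ if $\nu$ has no density. The notation $\mu\in T_1(C)$ means that

$$W_1(\nu,\mu)^2\le 2C\,H(\nu/\mu)\qquad\text{for every probability measure }\nu.$$

Djellout, Guillin and Wu discovered that this property is governed by the single integral

$$I_\delta:=\iint e^{\delta d(x,y)^2}\,d\mu(x)\,d\mu(y).$$

THEOREM 1.1 (Djellout, Guillin and Wu [3], Theorem 2.3). *A probability measure $\mu$ belongs to $T_1(C)$ for some $C$ if and only if $I_\delta<\infty$ for some $\delta>0$. More precisely:*

(a) *if $I_\delta<\infty$, then $\mu\in T_1(C)$ with*

$$(1.2)\qquad C=\frac2\delta\,\sup_{k\ge1}\left(\frac{(k!)^2}{(2k)!}\,I_\delta\right)^{1/k}=\frac{I_\delta}{\delta};$$

(b) *if $\mu\in T_1(C)$, then $I_\delta<\infty$ for every $\delta\in(0,1/(4C))$.*

The first expression in (1.2) is the one given in [3]. Since $\binom{2k}{k}\ge2^k$ and $I_\delta\ge1$, the supremum is attained at $k=1$, which gives the second.

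Part (a) is the substantial one, and the earlier proofs we know follow two routes. The original proof uses the theorem of Bobkov and Götze [1] to pass to Laplace transforms of Lipschitz functions, then symmetrizes and estimates a power series term by term. Gozlan [4] also works with the dual formulation. In his direct treatment of the square-exponential case, small and large values of the Laplace parameter are handled separately.

The second route, due to Bolley and Villani [2], is the closest to ours. They bound $W_1$ by a weighted total variation and prove that, for $\varphi\ge0$,

$$(1.3)\qquad \left(\int\varphi\,d|\nu-\mu|\right)^2\le\left(2+2\log\int e^{\varphi^2}d\mu\right)H(\nu/\mu).$$

In their proof, Cauchy–Schwarz leaves a second moment of $\varphi$ under $\nu$, which is controlled by the variational formula for entropy. This costs a second factor of $H(\nu/\mu)$. Another estimate is therefore needed for large entropy, and the two have to be combined. The recent weighted inequality of Shkolnikov and Yeung ([8], Lemma G.1) has a very short proof, but its right-hand side still contains the moment under $\nu$.

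For Pinsker's inequality, which corresponds to a constant weight, Kemperman's proof [5] needs none of this. One applies Cauchy–Schwarz to the pointwise bound

$$(1.4)\qquad 3(u-1)^2\le 2(u+2)\,h(u),\qquad u\ge0.$$

QUESTION. Does Theorem 1.1(a) also follow from a single pointwise bound?

It does. With $f=d\nu/d\mu$, the bound is

$$\varphi^2(f-1)^2\le 2\,\big(f+e^{\varphi^2}-1\big)\,h(f),$$

and it comes from comparing the logarithm with one of its chords. The factor in parentheses has integral $\int e^{\varphi^2}d\mu$ whatever $\nu$ may be, so no moment under $\nu$ ever appears. The proof uses no duality, no series expansion, no variational formula and no distinction between small and large entropy.

Section 2 contains the complete proof of Theorem 1.1. Section 3, which is not needed for that proof, refines the pointwise bound and obtains optimal numerical constants in (1.2) and (1.3).

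**2. Proof of the characterization.**

2.1. *A chord of the logarithm.*

LEMMA 2.1. *If $M\ge1$ and $0\le u\le M$, then*

$$(u-1)^2\log M\le 2(M-1)\,h(u).$$

PROOF. We may assume $M>1$. Put $c=\log M/(M-1)$. The concave function $v\mapsto\log v-c(v-1)$ vanishes at $1$ and at $M$, so it is nonnegative on $[1,M]$ and nonpositive on $(0,1]$. Hence, on whichever side of $1$ the point $u$ lies,

$$0\le\int_1^u\big(\log v-c(v-1)\big)\,dv=h(u)-\frac c2(u-1)^2.\qquad\square$$

2.2. *Gaussian integrability implies $T_1(C)$.*

PROOF OF THEOREM 1.1(a). By Fubini's theorem there is a point $x_0$ such that $\rho:=d(x_0,\cdot)$ satisfies $\int e^{\delta\rho^2}d\mu\le I_\delta$. We may assume that $\nu=f\mu$, that $H(\nu/\mu)<\infty$ and that $\nu\neq\mu$. Then

$$m:=\int(f-1)^+d\mu=\int(1-f)^+d\mu>0.$$

Couple $\nu$ and $\mu$ by placing their common part $(f\wedge1)\mu$ on the diagonal and adding the measure $m^{-1}\,(f-1)^+\mu\otimes(1-f)^+\mu$. The diagonal costs nothing and $d(x,y)\le\rho(x)+\rho(y)$, so

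$$(2.1)\qquad W_1(\nu,\mu)\le\int\rho\,|f-1|\,d\mu.$$

Apply Lemma 2.1 at each point of $E$, with

$$u=f,\qquad M=f+e^{\delta\rho^2}.$$

As $\log M\ge\delta\rho^2$, it gives $\sqrt\delta\,\rho\,|f-1|\le\sqrt{2(M-1)h(f)}$. Moreover $\int(M-1)\,d\mu=\int e^{\delta\rho^2}d\mu\le I_\delta$. By (2.1), Cauchy–Schwarz and (1.1),

$$\delta\,W_1(\nu,\mu)^2\le2\int(M-1)\,d\mu\int h(f)\,d\mu\le 2I_\delta\,H(\nu/\mu).\qquad\square$$

REMARK 2.2. The bound (2.1) is classical ([9], Proposition 7.10), and its use for this theorem is due to Bolley and Villani [2]. Comparisons of $(u-1)^2$ with $h(u)$ on a bounded interval, such as Lemma 2.1, are also familiar: they relate the $\chi^2$-divergence to entropy when the density is bounded. The step we have not seen elsewhere is to let the bound $M$ vary from point to point, so that it dominates both $f$ and $e^{\delta\rho^2}$ while its integral does not depend on $f$.

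2.3. *The converse.* This direction is a form of Marton's conditioning argument [7].

PROOF OF THEOREM 1.1(b). Let $\rho=d(x_0,\cdot)$ for an arbitrary $x_0$. Choose $\theta\in(0,1)$ with $\theta^2>4C\delta$, and then $R\ge0$ with $\mu(\rho\le R)\ge\theta$.

Let $r>R$ be such that $\mu(\rho>r)>0$, and let $\nu$ be $\mu$ conditioned on $\{\rho>r\}$. Under any coupling of $\nu$ and $\mu$, we have $\rho(x)>r$ almost surely and $\rho(y)\le R$ with probability at least $\theta$. Therefore

$$\theta^2(r-R)^2\le W_1(\nu,\mu)^2\le2C\,H(\nu/\mu)=2C\log\frac1{\mu(\rho>r)}.$$

Thus $\mu(\rho>r)\le e^{-\theta^2(r-R)^2/(2C)}$ for all $r>R$. Since $2\delta<\theta^2/(2C)$, integration of this tail gives $\int e^{2\delta\rho^2}d\mu<\infty$. Finally $d(x,y)^2\le2\rho(x)^2+2\rho(y)^2$, so $I_\delta\le\big(\int e^{2\delta\rho^2}d\mu\big)^2<\infty$. $\square$

**3. Optimal constants.** A little more work on the pointwise bound improves both (1.2) and (1.3). For the related problem of sharp constants between the Orlicz norm and the sub-Gaussian parameter of a centered real random variable, see Leskelä and Zhukov [6].

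As in [2], we write $h$ by Taylor's formula:

$$h(u)=(u-1)^2K(u),\qquad K(u):=\int_0^1\frac{1-t}{1-t+tu}\,dt>0.$$

LEMMA 3.1. *For all $u\ge0$ and $g>0$,*

$$\log g\le K(u)\,(u+g-1)\qquad\text{and}\qquad 1\le\tfrac23K(u)\,(u+2).$$

PROOF. For $0<t<1$, the quotient $(1-t)(u+g-1)/(1-t+tu)$ is the mean of $g-1$ and $(1-t)/t$ with weights proportional to $1-t$ and $tu$. Hence

$$K(u)(u+g-1)\ge\int_0^1\min\Big\{g-1,\frac{1-t}t\Big\}\,dt.$$

If $g\le1$, the integral equals $g-1\ge\log g$. If $g>1$, it equals

$$\frac{g-1}g+\int_{1/g}^1\frac{1-t}t\,dt=\log g.$$

The second inequality is Kemperman's bound (1.4). To prove it, apply Jensen's inequality to the convex function $t\mapsto(1-t+tu)^{-1}$ under the probability $2(1-t)\,dt$, whose mean is $1/3$. This gives $2K(u)\ge3/(u+2)$. $\square$

THEOREM 3.2. *Let $\varphi\ge0$ be measurable, with $J:=\int e^{\varphi^2}d\mu<\infty$. For every probability measure $\nu$,*

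$$(3.1)\qquad\left(\int\varphi\,d|\nu-\mu|\right)^2\le\min\{J,\ 1+2\log J\}\;H(\nu/\mu).$$

*In particular, if $I_\delta<\infty$, then $\mu\in T_1(C)$ with*

$$(3.2)\qquad C=\frac{\min\{I_\delta,\ 1+2\log I_\delta\}}{2\delta}.$$

PROOF. Let $\nu=f\mu$ have finite entropy. For $a\ge0$, write $\varphi^2=\log g+a$, where $g=e^{\varphi^2-a}$. Lemma 3.1 gives

$$\varphi^2\le K(f)\,N,\qquad N:=f+g-1+\tfrac{2a}3(f+2).$$

Thus $N\ge0$ and $\varphi^2(f-1)^2\le N\,h(f)$. By Cauchy–Schwarz,

$$\left(\int\varphi\,|f-1|\,d\mu\right)^2\le\int N\,d\mu\int h(f)\,d\mu=(Je^{-a}+2a)\,H(\nu/\mu).$$

The choices $a=0$ and $a=\log J$ prove (3.1). For (3.2), take $\varphi=\sqrt\delta\,\rho$ with $\rho$ as in Section 2.2, and use (2.1). $\square$

REMARK 3.3. The constant $I_\delta/(2\delta)$ cannot be replaced by $\kappa I_\delta/\delta$ for any universal $\kappa<1/2$. Take $E=\{0,1\}$ with $d(0,1)=1$ and $\mu(\{1\})=p$, and let $\nu$ be the Dirac mass at $1$. Fix $\theta\in(0,1)$ and put $\delta=\theta\log(1/p)$. As $p\to0$,

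$$1\le I_\delta\le1+2p^{1-\theta}\to1,\qquad\frac{\delta\,W_1(\nu,\mu)^2}{H(\nu/\mu)}=\theta(1-p)^2\to\theta.$$

Hence $2\kappa\ge\theta$ for every $\theta<1$.

REMARK 3.4. Both coefficients in $1+2\log J$ are optimal. Suppose that (3.1) always holds with $\alpha+\beta\log J$ in place of the minimum. The preceding example, with $\varphi=\sqrt\delta\,d(0,\cdot)$, has $J\to1$ and forces $\alpha\ge1$.

Next take $\mu=(\frac12,\frac12)$, $\nu=(\frac12+\varepsilon,\frac12-\varepsilon)$ and $\varphi$ constant. Then $\int\varphi\,d|\nu-\mu|=2\varepsilon\varphi$, $\log J=\varphi^2$, and $H(\nu/\mu)\sim2\varepsilon^2$ as $\varepsilon\to0$. Therefore $2\varphi^2\le\alpha+\beta\varphi^2$, and letting $\varphi\to\infty$ gives $\beta\ge2$.
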